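# The Berezin form on all open orbits: a Plancherel formula for pseudo-Riemannian Makarevich spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraut and Pevzner posed the problem of diagonalizing the conformally invariant bilinear form of a simple real Jordan algebra under a symmetric subgroup $G$. They solved it for functions supported in one Riemannian orbit of $G$. We treat all open orbits at once, in every rank, on the continuous, mixed and discrete spectrum. For every Jordan algebra the form is governed by one explicit matrix. Outside the Euclidean algebras and the algebras $\mathbb R^{p,q}$, we determine the form exactly on almost every multiplicity space and compute all its eigenvalues. The answer depends on the parity of the Peirce constant.

## 1. Introduction

### 1.1 Setting

Let $V$ be one of the simple real Jordan algebras listed in [FP], with $p,q\ge2$ in the case $\mathbb R^{p,q}$. It has dimension $n$, rank $r$, determinant $\Delta$, and a Euclidean involution $\alpha$ with eigenspaces $V_0,V_1$. The simple Euclidean algebra $V_0$ has rank $\ell$, determinant $\Delta_0$ and Peirce constant $d$ (put $d=0$ if $\ell=1$). Scale the inner product $\operatorname{tr}(x\,\alpha y)$ so that primitive idempotents of $V_0$ have length one. For $x=x_0+x_1\in V_0\oplus V_1$ put
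$$\delta=\frac n{2\ell},\qquad \mathcal N(x)=|\Delta(x)|^{\ell/r},\qquad w(x)=|\Delta_0(x_0)|,\qquad \sigma=-\alpha .$$

Let $G$ be the identity component of the centralizer of $\sigma$ in $\mathrm{Conf}(V)$. It has $\ell+1$ open orbits $X_0,\dots,X_\ell$ in the conformal compactification $\mathcal M$, and all are symmetric spaces [MOØ]. The set $X_k\cap V$ consists of the $x$ for which $x_0$ has signature $(\ell-k,k)$. Only $X_0$ and $X_\ell$ are Riemannian. For example, if $V=M_\ell(\mathbb R)$, then $X_k$ is the set of $\ell$-planes of signature $(\ell-k,k)$ in $\mathbb R^{\ell,\ell}$.

Put $X=\bigcup X_k$, with invariant measure $d\mu=w^{-2\delta}dx$. Let $Z$ be the operator of multiplication by $\ell-2k$ on $X_k$.

The invariant form of [FP] is
$$\mathfrak B(u_1,u_2)=\iint \mathcal N(x-y)^{-2\nu}u_1(x)u_2(y)\,dx\,dy,\qquad \nu=\delta+s .$$
Our $s$ is $-r/\ell$ times the parameter $s$ of [FP].

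By [SS], convolution with $\mathcal N^{-2\nu}$ is a Fourier multiplier $c(s)\,\vartheta_s(\xi)\,\mathcal N(\xi)^{2s}$. Here $c$ is meromorphic and real on $\mathbb R$, and $\vartheta_s$ is entire in $s$ and locally constant on invertible elements. Explicit values are given in [SF, BSZ, BCK].

Say that $V$ is of **class (T)** if it is non-Euclidean and its structure group is transitive on invertible elements. This includes every $V$ other than the Euclidean algebras and the $\mathbb R^{p,q}$. In class (T) we take
$$\vartheta_s=1,\qquad c(s)=\pi^{n/2}4^{-\ell s}\prod_{j=0}^{\ell-1}\frac{\Gamma(-s-jd/2)}{\Gamma(\nu-jd/2)} .$$

Define the $G$-equivariant operator
$$S(s)f=c(s)^{-1}\,w^{\delta+s}\,\bigl(\mathcal N^{-2\nu}*(w^{s-\delta}f)\bigr).$$
Then $\mathfrak B(u_1,u_2)=c(s)\int_X (S(s)f_1)f_2\,d\mu$, where $f_i=w^{\delta-s}u_i$. The Berezin kernel
$$B_\nu(x,y)=4^{\ell\nu}\,(w(x)w(y))^{\nu}\,\mathcal N(x-\sigma y)^{-2\nu}$$
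is the kernel of $4^{\ell\nu}c(s)S(s)\sigma$. So the problem of [FP] is to diagonalize $S(s)$.

### 1.2 Previous results

**The Riemannian orbit.** The Plancherel formula of [FP, §2.2] treats $B_\nu$ on $X_0\times X_0$ for $\nu>2\delta-1$. It rests on the spherical transform computed by Unterberger–Upmeier, van Dijk–Pevzner and Zhang [UU, DP, Zh]. Van Dijk and Hille [DH] continued the formula to small $\nu$ in rank one. Neretin [N1] did so for the classical groups.

**The other orbits.** Molchanov [M1, M2] decomposed the Berezin form for hyperboloids, which have rank one. In higher rank, Möllers, Ólafsson and Ørsted [MOØ] proved that it is not positive on a non-Riemannian orbit unless it is trivial. Neretin [N2] conjectured that kernels of this kind on pseudo-Riemannian symmetric spaces admit explicit Plancherel formulas, and verified this for compact classical groups. For Euclidean $V$ the group $G$ is linear, and the question belongs to the theory of zeta distributions [SF]. For non-Euclidean $V$ with $\ell\ge2$, I know of no decomposition on the non-Riemannian orbits.

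### 1.3 New results

Let $\mathcal V_\ell$ have the orthonormal basis $[\varepsilon]$, $\varepsilon\in\{\pm1\}^\ell$. Put
$$Z_j[\varepsilon]=\varepsilon_j[\varepsilon],\qquad Z=\sum_j Z_j,\qquad \sigma_\ell[\varepsilon]=[-\varepsilon].$$
For $I\subset\{1,\dots,\ell\}$, let $\varepsilon^I$ be $\varepsilon$ with the signs in $I$ reversed. Given $\lambda\in\mathbb C^\ell$, put $y_j=s+\frac12$ for $j\in I$ and $y_j=\lambda_j$ for $j\notin I$, and set
$$\theta_j=\varepsilon_jy_j+\frac d2\sum_{k\in I,\ k<j}\varepsilon_k .$$
Fix a Jordan frame $c_1,\dots,c_\ell$ of $V_0$ and write $c_\eta=\sum\eta_jc_j$. Define
$$T_\ell(s,\lambda)[\varepsilon]=\sum_I\Bigl(2^{-\ell}\sum_{\eta\in\{\pm1\}^\ell}\vartheta_s(c_\eta)\,e^{i\pi\sum_j\eta_j\theta_j}\Bigr)[\varepsilon^I],\tag{1}$$
$$\gamma_\ell(s,\lambda)=\pi^{-\ell}\prod_{j=1}^\ell\Gamma(\tfrac12+s+\lambda_j)\,\Gamma(\tfrac12+s-\lambda_j).$$
In class (T) the coefficient in (1) is simply $\prod_j\cos\pi\theta_j$. The same formula, with the same $d$, then defines $T_q$ for every $q\ge0$, with $T_0=\gamma_0=1$.

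Write the Plancherel decomposition of $X$ as
$$L^2(X)=\int^\oplus\mathcal H_\pi\otimes\mathcal E_\pi\,d\pi .$$
The finite-dimensional multiplicity space $\mathcal E_\pi$ is an orthogonal sum of joint eigenspaces $\mathcal E_{\pi,\lambda}$ of the invariant differential operators. Here $\lambda\in\mathbb C^\ell$ is defined modulo the Weyl group $W$.

**Theorem A (all $V$).** *For almost every $\pi$ there is a holomorphic function $S_\pi(s)\in\operatorname{End}\mathcal E_\pi$ on $\operatorname{Re}s>-\frac12$ such that, for $f_1,f_2\in C_c^\infty(X)$,*
$$\int_X(S(s)f_1)\,\overline{f_2}\,d\mu=\int\bigl\langle(1\otimes S_\pi(s))f_{1,\pi},\,f_{2,\pi}\bigr\rangle\,d\pi .\tag{2}$$
*For $|\operatorname{Re}s|<\frac12$ this holds on the whole degenerate principal series, with no support condition. Under the operators $S_\pi(s),\sigma,Z$, each $\mathcal E_{\pi,\lambda}$ is a direct sum of irreducible subquotients of $\mathcal V_\ell$, equipped with the operators $\gamma_\ell(s,\lambda)T_\ell(s,\lambda),\ \sigma_\ell,\ Z$.*

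**Theorem B (exact formula).** *Let $V$ be of class (T). Order the coordinates of $\lambda$ so that $\lambda'=(\lambda_{p+1},\dots,\lambda_\ell)$ are the nonzero purely imaginary ones, and put $q=\ell-p$. For $j\le p$ choose $\lambda_j^+=\pm\lambda_j$ with $\operatorname{Re}\lambda_j^+\ge0$.*

*For almost every $\pi$ there is a unitary isomorphism $\mathcal E_{\pi,\lambda}\cong\mathcal E^0\otimes\mathcal V_q$, independent of $s$, under which*
$$\boxed{\,S_\pi(s)=\prod_{j=1}^p\frac{\Gamma(\frac12+s+\lambda_j^+)}{\Gamma(\frac12-s+\lambda_j^+)}\;\gamma_q(s,\lambda')\;\bigl(1\otimes T_q(s,\lambda')\bigr)\,}\tag{3}$$
*and $\sigma=\sigma^0\otimes\sigma_q$ for an involution $\sigma^0$ of $\mathcal E^0$.*

**Theorem C (eigenvalues).** *Let $\vartheta_s=1$, and let $\lambda_1,\dots,\lambda_q$ be nonzero and purely imaginary.*

*(a) If $d$ is even, $T_q(s,\lambda)$ is diagonal in an orthonormal basis independent of $s$ and $\lambda$. Its eigenvalues are*
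$$\prod_{j=1}^q(\cos\pi\lambda_j\pm\sin\pi s),$$
*one for each choice of signs.*

*(b) If $d$ is odd, put $h=\lceil q/2\rceil$ and define $\beta_1^2,\dots,\beta_h^2$ by*
$$\begin{pmatrix}1&0\end{pmatrix}\prod_{j=1}^q\begin{pmatrix}\cos^2\pi\lambda_j&z\sin^2\pi s\\ \cos^2\pi s&-\sin^2\pi\lambda_j\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}=\prod_{j=1}^q\cos^2\pi\lambda_j\,\prod_{k=1}^h(1+z\beta_k^2).\tag{4}$$
*The eigenvalues of $T_q(s,\lambda)$ are*
$$\prod_{j=1}^q\cos\pi\lambda_j\,\prod_{k=1}^h(1\pm\beta_k),$$
*and each choice of signs occurs $2^{q-h}$ times. For $q\ge2$ the matrices $T_q(s,\lambda)$, $s\in\mathbb C$, do not form a commuting family.*

Here are three consequences in class (T).

1. On every discrete series of $X$, the operator $S(s)$ is the scalar $\prod_{j=1}^\ell\Gamma(\frac12+s+|\lambda_j|)/\Gamma(\frac12-s+|\lambda_j|)$.

2. For $d$ even, one decomposition of $L^2(X)$ diagonalizes all the forms. For $d$ odd no such decomposition exists. The odd case includes $Sp(\ell,\mathbb R)$ and $SO_0(\ell,\ell)$ with $\ell\ge2$.

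3. The formula of [FP] is one matrix entry. The entry of $T_\ell$ from $(-,\dots,-)$ to $(+,\dots,+)$ is $\prod_j\bigl(-\sin\pi(s+(j-1)d/2)\bigr)$. Multiplying by $4^{\ell\nu}c(s)\gamma_\ell$ gives
$$(4\pi)^{n/2}\prod_{j=1}^\ell\frac{\Gamma(\frac12+s+\lambda_j)\,\Gamma(\frac12+s-\lambda_j)}{\Gamma(1+s+(j-1)d/2)\,\Gamma(\nu-(j-1)d/2)} .$$
This is their density $P(\lambda,\nu)P(-\lambda,\nu)/Q(\nu)$.

As in [FP], the form is expressed relative to the Plancherel decomposition of $L^2(X)$, which does not depend on $s$ and is not recomputed here. We do not treat $\operatorname{Re}s\le-\frac12$. Outside class (T) we prove Theorem A only.

The descent to $V_0$ in §3 is modelled on the multiplicativity of doubling gamma factors [LR]. Analytic continuation inside a direct integral, used in §4, also appears in [Li]. The role of the parity of $d$ for zeta distributions is known from [SF, Na].

## 2. Preliminaries

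### 2.1 The operator $S(s)$

Let $K\subset G$ be the stabilizer of the unit of $V$. Let $P=MAN$ be the minimal parabolic subgroup with $A$ and $N$ as in [FP, §1.3]. Thus $\mathfrak a$ is spanned by the $L(c_j)$, and $N$ is generated by the translations by $V_1$ and the unipotent triangular group of $V_0$. Also $\rho_j=\delta-\frac12-(\ell-j)d/2$. In class (T) the root system is $C_\ell$ or $D_\ell$.

The stabilizer of $c_\varepsilon$ is a symmetric subgroup, whose involution is $-1$ on $\mathfrak a$. It contains $M$, since $M$ acts linearly, fixes the unit and commutes with each $L(c_j)$. So $\mathfrak a$ is a Cartan subspace for every $X_k$.

Put $H(x)=h(x,-x)^{\ell/r}$, where $h(\cdot,\cdot)$ is the canonical polynomial of [FP]. The Riemannian measure of the compact symmetric space $\mathcal M$ is $H^{-2\delta}dx$. The function $\omega=w/H$ is continuous and $K$-invariant on $\mathcal M$, and $X=\{\omega>0\}$.

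Every $K$-orbit in $\mathcal M$ meets the flat torus of points $\sum\tan\phi_j\,c_j$. On this torus $\omega=\prod|\sin\phi_j\cos\phi_j|$. Polar coordinates have bounded Jacobian, so
$$\int_{\mathcal M}\omega^a H^{-2\delta}dx<\infty\qquad(a>-1).\tag{5}$$
It also follows that $X=\bigcup_\varepsilon KAc_\varepsilon$ and $\omega(\sum\varepsilon_je^{t_j}c_j)=\prod(2\cosh t_j)^{-1}$. Hence exponential growth on $X$ means growth $O(\omega^{-C})$. We call such functions *moderate*.

**Lemma 1.** *For $f\in C_c^\infty(X)$ and $\operatorname{Re}s>-\frac12$ we have $S(s)f=\omega^{\delta+s}F_s$, where $F_s\in C^\infty(\mathcal M)$ is holomorphic in $s$. In particular $s\mapsto S(s)f$ is holomorphic with values in $L^2(X)$.*

*Proof.* Convolution with $c(s)^{-1}\mathcal N^{-2\nu}$ is a meromorphic family of intertwining operators $H^{s-\delta}C^\infty(\mathcal M)\to H^{-s-\delta}C^\infty(\mathcal M)$; see [FP, §2.1].

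The function $\mathcal N$ is the product of the $\ell$ singular values, so $\mathcal N^{2s}$ is locally integrable for $\operatorname{Re}s>-\frac12$. At a pole in this half-plane, the leading Laurent coefficient would therefore be a nonzero intertwining operator vanishing on $C_c^\infty(V)$. This is impossible, because the conformal translates of $C_c^\infty(V)$ span the whole representation.

Now apply the family to $w^{s-\delta}f=H^{s-\delta}\omega^{s-\delta}f$. Finally, $\|S(s)f\|^2=\int\omega^{2\operatorname{Re}s}|F_s|^2H^{-2\delta}dx$, which is finite by (5). ∎

The kernel of $S(s)$ is symmetric, and $\overline{S(s)f}=S(\bar s)\bar f$. For moderate $E$ and large $\operatorname{Re}s$, we define the distribution $S(s)E$ by $f\mapsto\int E\,S(s)f\,d\mu$.

### 2.2 Power functions

For $x\in V_0$, let $a_1\cdots a_j$ be the principal minor of $x$ on $c_1+\dots+c_j$. Let $b_j\cdots b_\ell$ be the minor on $c_j+\dots+c_\ell$. This defines rational functions $a_j,b_j$. Put
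$$R_{\varepsilon,\lambda}=\mathbf 1_{\{\operatorname{sgn}a=\varepsilon\}}\prod_j|a_j|^{\lambda_j-\frac12-\frac{(\ell-j)d}2},\qquad R^*_{\eta,\lambda}=\mathbf 1_{\{\operatorname{sgn}b=\eta\}}\prod_j|b_j|^{\lambda_j-\frac12-\frac{(j-1)d}2}.$$
These continue meromorphically in $\lambda$ as tempered distributions.

Let $\mathcal F_\pm$ be the unitary Fourier transforms on $V_0$ with kernels $e^{\pm i(x|\xi)}$. The functional equation of Satake and Faraut [SF], in its several-variable form [Na], reads
$$\mathcal F_\pm R_{\varepsilon,\lambda}=\sum_\eta k^\pm_{\varepsilon\eta}(\lambda)R^*_{\eta,-\lambda},\qquad \mathcal F_\pm R^*_{\eta,\lambda}=\sum_\varepsilon k^\pm_{\varepsilon\eta}(\lambda)R_{\varepsilon,-\lambda},\tag{6}$$
$$k^\pm_{\varepsilon\eta}(\lambda)=\prod_j\frac{\Gamma(\frac12+\lambda_j)}{\sqrt{2\pi}}\exp\Bigl(\pm\frac{i\pi}2\,\eta_j\Bigl[\varepsilon_j(\tfrac12+\lambda_j)+\frac d2\sum_{k<j}\varepsilon_k\Bigr]\Bigr).$$
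The constants can be checked by induction on $\ell$. Write $x=a_1c_1+y+x'$ in Peirce components, and integrate first in the Schur complement, then in $y$, then in $a_1$. The Fresnel integral in $y$ gives the phases $\varepsilon_1\eta_j$.

Define $e_{\varepsilon,\lambda}(x)=w(x)^\delta R_{\varepsilon,\lambda}(x_0)$ on the open $P$-orbit $NAc_\varepsilon$, and extend it by zero to $X$. It satisfies
$$e(man\,x)=a^{\lambda+\rho}e(x).\tag{7}$$
We let $S(\mathfrak a)^W$ act on all the $X_k$ by invariant differential operators, normalized so that $e_{\varepsilon,\lambda}$ has eigenvalue $\lambda$.

### 2.3 Quoted results on symmetric spaces

We apply the following to each $X_k$.

**(Q1)** [B1, §5]. If $\operatorname{Re}\lambda+\rho$ is strictly antidominant, then $e_{\varepsilon,\lambda}$ is continuous, and hence moderate by (7). For generic $\lambda$, a distribution that satisfies (7) and vanishes on the open $P$-orbits is zero.

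**(Q2)** [B2, OS]. For a $K$-finite function $\phi$ on $K$, the Eisenstein integral
$$E_\phi(\varepsilon,\lambda)(x)=\int_K\phi(k)\,e_{\varepsilon,\lambda}(k^{-1}x)\,dk$$
is meromorphic in $\lambda$. On a bounded set of $\lambda$, there is a product $b(\lambda)$ of linear factors defining root hyperplanes such that $bE_\phi$ is holomorphic and uniformly moderate. For generic $\lambda$, the $2^\ell$ functions $E_1(\varepsilon,\lambda)$ are linearly independent, and their span depends only on $W\lambda$.

**(Q3)** The Plancherel theorem [D, BS2]. For almost every $\pi$, each $K$-finite $v\in\mathcal H_\pi$ and each $\xi\in\mathcal E_\pi$ give a tempered function $E_{v,\xi}$ on $X$ such that
$$\langle f_\pi,v\otimes\xi\rangle=\int f\,\overline{E_{v,\xi}}\,d\mu$$
for $K$-finite Schwartz functions $f$. For $v\neq0$, the map $\xi\mapsto E_{v,\xi}$ is injective.

The $E_{v,\xi}$ are generalized Eisenstein integrals, obtained by applying Laurent functionals to the minimal ones ([BS1, Definition 10.7], [BS2]). In particular, each is a finite linear combination of $\lambda$-derivatives of functions $b(\lambda)E_\phi(\varepsilon,\lambda)$, taken at finitely many points.

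**(Q4)** [BS2, OM]. The parameters occurring in (Q3) form countably many families $\lambda=\Lambda+\zeta$, $\zeta\in i\mathfrak a_Q^*$. The Plancherel measure is absolutely continuous in $\zeta$. Here $Q=M_QA_QN_Q$ is a parabolic subgroup, and $\Lambda$ is the parameter of a discrete series of some symmetric space $M_Qc_\varepsilon$. That space then has a compact Cartan subspace, and $\Lambda$ is real and regular for the roots of $M_Q$.

## 3. The action on power functions

Write $\gamma_\ell(s,\lambda)T_\ell(s,\lambda)[\varepsilon]=\sum_{\varepsilon'}S_{\varepsilon\varepsilon'}(s,\lambda)[\varepsilon']$.

**Proposition 2.** *For $\lambda$ in a bounded set and $\operatorname{Re}s$ sufficiently large,*
$$S(s)\bigl(b(\lambda)E_\phi(\varepsilon,\lambda)\bigr)=\sum_{\varepsilon'}S_{\varepsilon\varepsilon'}(s,\lambda)\,b(\lambda)E_\phi(\varepsilon',\lambda).$$

*Proof.* By (Q2) and analytic continuation, we may assume that $\lambda$ is generic and that $\operatorname{Re}\lambda+\rho$ is strictly antidominant. By $K$-equivariance it suffices to prove
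$$\int_X(S(s)f)\,e_{\varepsilon,\lambda}\,d\mu=\sum_{\varepsilon'}S_{\varepsilon\varepsilon'}(s,\lambda)\int_Xf\,e_{\varepsilon',\lambda}\,d\mu\tag{8}$$
for $f\in C_c^\infty(X)$. Both sides are distributions satisfying (7). By (Q1) we may therefore take $f\in C_c^\infty(X\cap V)$.

*Step 1: descent to $V_0$.* Put $u=w^{s-\delta}f$ and $u_0(x_0)=\int_{V_1}u(x_0+x_1)\,dx_1$. Define
$$v_z=\mathcal F_+\bigl(\vartheta_s|\Delta_0|^z\,\mathcal F_-u_0\bigr),\qquad J(z,t)=\int_{V_0}R_{\varepsilon,\lambda+t}\,v_z\,dx_0 ,$$
where $t$ is added to every coordinate of $\lambda$.

The left side of (8) equals $\int_V v(x)R_{\varepsilon,\lambda+s}(x_0)\,dx$, with $v=c(s)^{-1}\mathcal N^{-2\nu}*u$. By Lemma 1, for large $\operatorname{Re}s$ this integral converges absolutely and $v\in L^1(V)$. Integration over $V_1$ restricts the Fourier transform to $V_0$, and $\mathcal N=|\Delta_0|$ on $V_0$. So the left side of (8) is $J(2s,s)$.

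*Step 2: the domain of $J$.* There is a differential operator $D_z$, with coefficients polynomial in $z$ and in the variable, such that
$$\Delta_0(\partial)(\Delta_0^z\varphi)=\Delta_0^{z-1}D_z\varphi .$$
This follows from the Leibniz rule, because $\Delta_0^{1-z}\,D(\partial)\Delta_0^z$ is a polynomial for each partial derivative $D$ of $\Delta_0$ [FK, Ch. XI; BCK].

Applying this identity $k$ times and then differentiating $k'$ times gives
$$|\Delta_0(x)|^k(1+|x|)^{k'}|v_z(x)|\le C\qquad(k+k'<\operatorname{Re}z),$$
locally uniformly in $z$. By antidominance, the first $\ell-1$ minors occur in $R_{\varepsilon,\lambda+t}$ with exponents of positive real part. Hence
$$|R_{\varepsilon,\lambda+t}(x)|\le C(1+|x|)^C|\Delta_0(x)|^{\operatorname{Re}(t+\lambda_\ell)-1/2}.$$
So $J$ is holomorphic on a convex domain $\{\operatorname{Re}t>C',\ \operatorname{Re}(z-t)>C'\}$, where $C'$ depends only on a bound for $\lambda$. This domain contains $(2s,s)$ when $\operatorname{Re}s>C'$.

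*Step 3: evaluation.* Let $t$ be bounded and $\operatorname{Re}z$ very large. Then $\vartheta_s|\Delta_0|^z\mathcal F_-u_0$ is smooth enough to be paired with $R^*_{\eta,-\lambda-t}$. By continuation in $t$ from $\operatorname{Re}t\ll0$, the pairing equals
$$\vartheta_s(c_\eta)\int R^*_{\eta,z-t-\lambda}\,\mathcal F_-u_0 .$$
Using (6) twice, we obtain
$$J(z,t)=\sum_{\eta,\varepsilon'}k^+_{\varepsilon\eta}(\lambda+t)\,\vartheta_s(c_\eta)\,k^-_{\varepsilon'\eta}(z-t-\lambda)\int_{V_0}R_{\varepsilon',\lambda+t-z}\,u_0\,dx_0 .$$
The last integral is entire in $t-z$, since $u_0$ has compact support in $\{\Delta_0\neq0\}$. So the identity holds on the whole domain of Step 2.

At $(z,t)=(2s,s)$ the last integral is $\int f\,e_{\varepsilon',\lambda}\,d\mu$. For $\varepsilon'=\varepsilon^I$ we have
$$k^+_{\varepsilon\eta}(s+\lambda)\,k^-_{\varepsilon'\eta}(s-\lambda)=2^{-\ell}\gamma_\ell(s,\lambda)\,e^{i\pi\sum\eta_j\theta_j}.$$
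This proves (8). ∎

Let $\mathcal V(\lambda)$ denote $\mathcal V_\ell$ with the operators $T_\ell(s,\lambda)$ ($s\in\mathbb C$), $\sigma_\ell$ and $Z$. On the functions $e_{\varepsilon,\lambda}$, the geometric operators $\sigma$ and $Z$ act as $\sigma_\ell$ and $Z$ act on the vectors $[\varepsilon]$.

**Corollary 3.** *The composition factors of $\mathcal V(\lambda)$ depend only on $W\lambda$.*

*Proof.* The factor $\gamma_\ell$ is $W$-invariant. For generic $\lambda$, Proposition 2 and (Q2) identify $\mathcal V(\lambda)$ with the span of the $E_1(\varepsilon,\lambda)$, which depends only on $W\lambda$. So the trace of any word in the operators is $W$-invariant for generic $\lambda$, and by continuity for all $\lambda$. These traces determine the composition factors. ∎

## 4. Proof of Theorem A

*The operators $S_\pi(s)$.* By Lemma 1, $S(s)$ is densely defined in $L^2(X)$. Its adjoint extends $S(\bar s)$, so it is closable. Its closure commutes with $G$, and therefore decomposes as $\int^\oplus 1\otimes S_\pi(s)\,d\pi$, with $S_\pi(s)^*=S_\pi(\bar s)$. This gives (2) for each $s$.

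Fix a countable dense set of $K$-finite $f\in C_c^\infty(X)$. Map the half-plane $\operatorname{Re}s>-\frac12$ conformally onto the unit disc, and expand $S(s)f=\sum f_kz^k$. For $0<t<1$ we have $\sum\|f_k\|t^k<\infty$, and hence $\sum\|f_{k,\pi}\|t^k<\infty$ for almost every $\pi$. Thus $(S(s)f)_\pi$ has a holomorphic representative.

Outside one null set, this representative equals $(1\otimes S_\pi(s))f_\pi$ for all chosen $f$ and a countable dense set of $s$. An endomorphism of $\mathcal E_\pi$ is determined by its action on finitely many of the $f_\pi$. So $S_\pi(s)$ extends holomorphically to the half-plane.

Now let $|\operatorname{Re}s|<\frac12$ and let $f\in\omega^{\delta-s}C^\infty(\mathcal M)$ be an arbitrary vector of the degenerate principal series. By (5), both $f$ and $S(s)f$ lie in $L^2(X)$. Also $\langle S(s)f,g\rangle=\langle f,S(\bar s)g\rangle$ for $g\in C_c^\infty(X)$. So $f$ lies in the domain of $S(\bar s)^*=\int^\oplus1\otimes S_\pi(s)\,d\pi$, and (2) holds for such $f$ too.

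*Their structure.* For large $\operatorname{Re}s$, Lemma 1 and equivariance show that $S(s)f$ is a Schwartz function. Then (Q3) gives
$$S(s)E_{v,\xi}=E_{v,\,S_\pi(s)\xi}.$$
Fix $v\ne0$. By (Q3), the map $\xi\mapsto E_{v,\xi}$ embeds $\mathcal E_\pi$ in a finite-dimensional space $\mathcal Y$. This space is spanned by all derivatives up to some order of the functions $b(\lambda)E_\phi(\varepsilon,\lambda)$, for all $\varepsilon$, finitely many $\phi$, and finitely many points $\lambda^{(i)}$.

Differentiate Proposition 2 in $\lambda$. It follows that $\mathcal Y$ is stable under $S(s)$ for large $\operatorname{Re}s$, under $\sigma$ and $Z$, and under $S(\mathfrak a)^W$, which commutes with the other operators. Filter $\mathcal Y$ by the order of the derivative. The graded pieces are quotients of sums of the modules $\mathcal V(\lambda^{(i)})$. On $\mathcal V(\lambda^{(i)})$ the operator $S(s)$ acts as $\gamma_\ell T_\ell$, and $S(\mathfrak a)^W$ acts by evaluation at $\lambda^{(i)}$.

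Hence $\mathcal E_{\pi,\lambda}$ is a submodule, and each of its composition factors occurs in some $\mathcal V(\lambda^{(i)})$ with $\lambda^{(i)}\in W\lambda$. By Corollary 3 it occurs in $\mathcal V(\lambda)$.

The operators $S_\pi(s)$ for real $s$, $\sigma$ and $Z$ are self-adjoint, so $\mathcal E_{\pi,\lambda}$ is semisimple. On each irreducible summand, $S_\pi(s)=\gamma_\ell T_\ell$ for large $\operatorname{Re}s$. By analytic continuation this holds for $\operatorname{Re}s>-\frac12$. ∎

## 5. Proof of Theorem C

From now on $\vartheta_s=1$. Define unitary operators on $\mathcal V_\ell$ by
$$g_j[\varepsilon]=-\prod_{k>j}(i\varepsilon_j\varepsilon_k)^d\;[\varepsilon^{\{j\}}].$$
They satisfy $g_j^2=1$ and $g_jZ_j=-Z_jg_j$. For $j\ne k$ they satisfy $g_jg_k=(-1)^dg_kg_j$ and $g_jZ_k=Z_kg_j$.

For $I=\{j_1<\dots<j_m\}$ put $g_I=g_{j_1}\cdots g_{j_m}$ and $m_j=\#\{k\in I:k<j\}$. Set
$$t_m(y)=\begin{cases}\cos\pi y,& dm\text{ even},\\ i\sin\pi y,& dm\text{ odd},\end{cases}\qquad \varphi_m(s)=\begin{cases}(\sin\pi s)^m,& d\text{ even},\\ (\sin\pi s)^{\lceil m/2\rceil}(i\cos\pi s)^{\lfloor m/2\rfloor},& d\text{ odd}.\end{cases}$$
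The function $\varphi_m$ is a trigonometric polynomial in $\pi s$ of exact degree $m$. So the $\varphi_m$ are linearly independent.

**Lemma 4.** $\displaystyle T_\ell(s,\lambda)=\sum_I\varphi_{|I|}(s)\prod_{j\notin I}t_{m_j}(\lambda_j)\;g_I.$

*Proof.* Shifting the argument of a cosine by $\pi d$ multiplies it by $(-1)^d$. Therefore
$$\cos\pi\theta_j=\prod_{k\in I,\,k<j}(\varepsilon_k\varepsilon_j)^d\,\cos\pi\bigl(y_j+\tfrac d2m_j\bigr)=\prod_{k\in I,\,k<j}(i\varepsilon_k\varepsilon_j)^d\;t_{m_j}(y_j).$$
The product over $j$ of these phases, times $[\varepsilon^I]$, is $(-1)^mg_{j_m}\cdots g_{j_1}[\varepsilon]$. After reversing the order of the factors, the $a$-th element of $I$ contributes $-(-1)^{d(a-1)}t_{a-1}(s+\frac12)$. This equals $\sin\pi s$ if $d(a-1)$ is even, and $i\cos\pi s$ otherwise. ∎

In particular, $T_\ell(s,\lambda)$ is self-adjoint for real $s$ and imaginary $\lambda$. We now apply the lemma with $q$ in place of $\ell$.

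*Proof of (a).* For even $d$ the lemma says that $T_q=\prod_j(\cos\pi\lambda_j+\sin\pi s\;g_j)$. The $g_j$ are commuting self-adjoint involutions, and $\operatorname{tr}g_I=0$ for $I\ne\emptyset$. So each joint sign pattern occurs exactly once.

*Proof of (b).* The coefficients of both the actual and the claimed characteristic polynomial are entire in $s$. So we may assume that $s$ is real.

Let $f_1,\dots,f_{q+1}$ be orthonormal generators of a Clifford algebra, with $f_j^2=1$. Its even part acts on $\mathcal V_q$ by $if_jf_{q+1}\mapsto g_j$. The trace of this action is $2^q$ times the scalar part. Define nonzero real numbers
$$u_j=\frac1{\cos\pi\lambda_j}\prod_{l>j}(i\tan\pi\lambda_l),\qquad v_k=\frac1{\cos\pi\lambda_k}\prod_{l\ge k}(i\tan\pi\lambda_l)^{-1}.$$
Let $\mathsf A$ be the purely imaginary skew-symmetric matrix of size $q+1$ with
$$\mathsf A_{jk}=i\sin\pi s\,\cos\pi s\;u_jv_k\quad(j<k\le q),\qquad \mathsf A_{j,q+1}=i\sin\pi s\;u_j .$$

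For $I=\{j_1<\dots<j_{2m}\}\subset\{1,\dots,q+1\}$ we claim that
$$\operatorname{Pf}\mathsf A_I=\mathsf A_{j_1j_2}\mathsf A_{j_3j_4}\cdots \mathsf A_{j_{2m-1}j_{2m}} .$$
Indeed, above the diagonal $\mathsf A_{jk}$ is a function of $j$ times a function of $k$. So the matchings that do not pair $j_1$ with $j_2$ cancel when the partners of $j_1$ and $j_2$ are exchanged. The claim follows by induction.

Lemma 4 now becomes
$$T_q=\prod_j\cos\pi\lambda_j\cdot\sum_{|I|\text{ even}}\operatorname{Pf}(\mathsf A_I)\,f_I .$$
The sum is the image of the exterior exponential of $\sum_{j<k}\mathsf A_{jk}f_j\wedge f_k$ under the standard $O(q+1)$-equivariant identification of the exterior and Clifford algebras. In a suitable real orthonormal basis $(f'_j)$, this bivector is $\sum_{k\le h}i\beta_kf'_{2k-1}\wedge f'_{2k}$. Hence
$$T_q=\prod_j\cos\pi\lambda_j\,\prod_{k=1}^h\bigl(1+\beta_k\,if'_{2k-1}f'_{2k}\bigr).$$
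The elements $if'_{2k-1}f'_{2k}$ are commuting involutions whose nonempty products have trace zero. This gives the stated eigenvalues and multiplicities.

By orthogonal invariance,
$$\prod_k(1+z\beta_k^2)=\sum_{|I|\text{ even}}(-z)^{|I|/2}\operatorname{Pf}(\mathsf A_I)^2 .$$
After multiplication by $\prod\cos^2\pi\lambda_j$, the right side is the expansion of the matrix product in (4).

Finally, suppose that $q\geq2$ and the family commutes. Then the coefficients of $\varphi_2$ and $\varphi_1$ commute. They are nonzero multiples of $\sum_{j<k}u_jv_kg_jg_k$ and $\sum_ju_jg_j$. The coefficient of $g_q$ in the commutator of these two sums is $-2v_q\sum_{j<q}u_j^2\neq0$, a contradiction. ∎

## 6. Proof of Theorem B

The idea is that $S_\pi(s)$ is holomorphic, so $T_\ell$ must cancel the poles of $\gamma_\ell$. This forces enough zeros to determine the operator.

### 6.1 The shape of the spectrum

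**Lemma 5.** *In each family of (Q4), after permuting coordinates, $\lambda_{p+1},\dots,\lambda_\ell$ are free imaginary variables independent of $\lambda_1,\dots,\lambda_p$, and one of the following holds:*

*(i) $\operatorname{Re}\lambda_j\ne0$ for all $j\le p$;*

*(ii) $\lambda_1=0$, $\operatorname{Re}\lambda_j\ne0$ for $2\le j\le p$, and $p$ is even.*

*Proof.* The space $M_Qc_\varepsilon$ has the split Cartan subspace $\mathfrak b=\mathfrak a\cap\mathfrak m_Q$. By (Q4) it also has a compact one, $\mathfrak t$. By [KR], some element $y$ of the connected complexified stabilizer maps $\mathfrak b_{\mathbb C}$ to $\mathfrak t_{\mathbb C}$.

The roots are real on $\mathfrak b$ and on $i\mathfrak t$, so $y$ maps $\mathfrak b$ to $i\mathfrak t$. Hence $\bar y^{-1}y$ acts as $-1$ on $\mathfrak b$, and $-1$ belongs to the Weyl group of $M_Q$.

A Levi subsystem of $C_\ell$ or $D_\ell$ splits the coordinates into blocks of type $A_{k-1}$ and at most one block of type $C_k$ or $D_k$. Since $-1$ lies in the Weyl group, the $A$-blocks have $k\le2$ and a $D$-block has even size.

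Now use that $\Lambda$ is real and regular. An $A_0$-block gives a free imaginary coordinate. An $A_1$-block gives, up to signs, $(a+it,a-it)$ with $a\neq0$. A $C$-block gives nonzero real coordinates. A $D$-block gives real coordinates, at most one of which is zero. ∎

### 6.2 Separating the free coordinates

For $0\le k\le\ell$ put
$$T^{(k)}_m=\sum_{I\subset\{1,\dots,k\},\,|I|=m}\ \prod_{j\le k,\ j\notin I}t_{m_j}(\lambda_j)\;g_I .$$
Then $T_\ell=\sum_m\varphi_mT_m^{(\ell)}$, and
$$T_m^{(k)}=t_m(\lambda_k)\,T_m^{(k-1)}+T_{m-1}^{(k-1)}g_k,\qquad T_k^{(k)}=g_1\cdots g_k .\tag{9}$$
Let $\mathcal A_k$ be the unital algebra generated by $Z$, the $T_m^{(k)}$, and the $g_j$ with $j>k$. Since the $\varphi_m$ are independent, $\mathcal A_\ell$ is generated by $Z$ and the $T_\ell(s,\lambda)$.

**Lemma 6.** *For fixed $\lambda_1,\dots,\lambda_p$ and almost all imaginary $\lambda'$, we have $\mathcal A_\ell=\mathcal A_p$. With respect to $\mathcal V_\ell=\mathcal V_p\otimes\mathcal V_q$, this algebra contains $1\otimes\operatorname{End}\mathcal V_q$.*

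*Proof.* By (9), $\mathcal A_k\subset\mathcal A_{k-1}$. As $\lambda_k\to i\infty$, the generators $T_m^{(k)}/t_m(\lambda_k)$ with $m<k$ tend to $T_m^{(k-1)}$. The remaining generator $T_k^{(k)}=g_1\cdots g_k$ is constant. The limits include both $g_1\cdots g_{k-1}$ and $g_1\cdots g_k$, so they produce $g_k$. Together with $Z$ and the $g_j$ for $j>k$, they therefore generate $\mathcal A_{k-1}$.

Choose words in these limiting generators that form a basis of $\mathcal A_{k-1}$. The same words in the rescaled generators of $\mathcal A_k$ have a determinant, relative to that basis, which is meromorphic in $\lambda_k$ and tends to $1$. So $\mathcal A_k=\mathcal A_{k-1}$ for all but countably many $\lambda_k$. Fubini's theorem gives the first claim.

For $j>p$, the algebra $\mathcal A_p$ contains $g_j$ and $Z_j=\frac12(Z-g_jZg_j)$. These act only on the last $q$ signs, and they generate $\operatorname{End}\mathcal V_q$. ∎

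### 6.3 Cancelling the poles

By (Q4), we may assume that Lemma 6 applies and that the coordinates of $\lambda'$ are nonzero. Let $U$ be an irreducible summand of $\mathcal E_{\pi,\lambda}$. By Theorem A it is a subquotient of $\mathcal V(\lambda)$, so $\mathcal A_p$ acts on it.

Write $T(s)=T_\ell(s,\lambda)$ and put
$$Y_0(s)=\sum_{m\text{ even}}\varphi_m(s)T_m^{(p)},\qquad Y_1(s)=\sum_{m\text{ odd}}\varphi_m(s)T_m^{(p)} .$$
These are trigonometric polynomials in $\pi s$ of degree at most $p$. By Lemma 4,
$$T(s)=Y_0(s)\,T'(s)+Y_1(s)\,T''(s),\qquad T'(s)=1\otimes T_q(s,\lambda'),\tag{10}$$
where $T''$ is also a combination of monomials in the $g_j$ with $j>p$. The coefficients of the empty monomial in $T'$ and $T''$ are
$$\tau_0=\prod_{j>p}t_0(\lambda_j),\qquad\tau_1=\prod_{j>p}t_1(\lambda_j).$$
Both are nonzero.

We can recover $Y_0$ and $Y_1$ from $T$ by conjugations inside $\mathcal A_p$. Averaging over conjugation by the $Z_j$, $j>p$, turns $T$ into $\tau_0Y_0+\tau_1Y_1$. The operator $\Theta=Z_1\cdots Z_\ell$ is a polynomial in $Z$. It commutes with $Y_0$ and anticommutes with $Y_1$. Note also that
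$$T(s+1)=\Theta\,T(s)\,\Theta .\tag{11}$$

Put $\chi(s)=\prod_{j\le p}\cos\pi(s-\lambda_j^+)$, and let $\Phi(s)$ be the product of gamma quotients in (3). The reflection formula gives
$$\gamma_\ell(s,\lambda)\,\chi(s)=\Phi(s)\,\gamma_q(s,\lambda'),\qquad \Phi(0)\,\gamma_q(0,\lambda')=\tau_0^{-1}.\tag{12}$$

**Claim.** *On $U$ we have $Y_0=\chi$ and $Y_1=0$.*

*Case (i).* For $j\le p$, the function $\Gamma(\frac12+s-\lambda_j^+)$ has exactly one pole in the strip $-\frac12<\operatorname{Re}s\le\frac12$. It lies at the zero of $\cos\pi(s-\lambda_j^+)$ in that strip.

The product $\gamma_\ell T|_U=S_\pi(s)|_U$ is holomorphic there, and the gamma function has no zeros. So $T|_U/\chi$ has no pole in the strip. By (11) it is entire.

Consequently $Y_0/\chi$ and $Y_1/\chi$ are entire on $U$. They are periodic, and they are bounded as $|\operatorname{Im}s|\to\infty$ because the degrees are at most $p$. So they are constant operators $C_0$ and $C_1$.

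Now $S(0)$ is the identity. Evaluating (10) at $s=0$, using (12) and averaging, we get
$$C_0+\tau_0^{-1}\tau_1C_1=1 .$$
Conjugation by $\Theta$ gives $C_0=1$ and $C_1=0$.

*Case (ii).* Here $\chi(s)=\chi_1(s)\cos\pi s$, where $\chi_1$ is the product over $2\le j\le p$. The argument of case (i) shows that $Y_0/\chi_1$ and $Y_1/\chi_1$ are entire on $U$, of growth $O(e^{\pi|\operatorname{Im}s|})$.

Since $p$ is even, $\chi_1(s+1)=-\chi_1(s)$. So the first quotient changes sign under $s\mapsto s+1$, and the second has period $1$. Therefore
$$Y_0=\chi_1\,(C_0\cos\pi s+C\sin\pi s),\qquad Y_1=\chi_1C_1 .$$
As before, $S(0)=1$ gives $C_0=1$ and $C_1=0$. It remains to show that $C=0$.

Let $\operatorname{Im}s\to\pm\infty$ in $Y_0/\chi=1+C\tan\pi s$. Only the term of degree $p$ survives, so on $U$
$$1\pm iC=L_\pm\,g_1\cdots g_p,\qquad L_\pm=\lim_{\operatorname{Im}s\to\pm\infty}\frac{\varphi_p(s)}{\chi(s)} .$$
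Adding the two equations shows that $g_1\cdots g_p$ is a scalar on $U$. Hence $C$ is a scalar.

The two limits of $\sin\pi s/\cos\pi(s-a)$ have product $1$, and those of $i\cos\pi s/\cos\pi(s-a)$ have product $-1$. Thus
$$L_+L_-=(-1)^{dp/2}=(g_1\cdots g_p)^2 .$$
Multiplying the two equations gives $1+C^2=1$. So $C=0$, and the claim is proved.

### 6.4 Conclusion

By Lemma 6, $U$ is a module over $\operatorname{End}\mathcal V_q$, so $U\cong U^0\otimes\mathcal V_q$. The claim, together with (10) and (12), gives (3) on $U$.

The involution $\sigma_p\otimes1=\sigma_\ell\,(1\otimes\sigma_q)$ acts on $U$ and commutes with $\operatorname{End}\mathcal V_q$. Hence $\sigma=\sigma^0\otimes\sigma_q$ on $U$.

Sum over the irreducible summands $U$, and give $\mathcal E^0=\bigoplus U^0$ an inner product for which $\sigma^0$ is self-adjoint. For real $s$, the resulting isomorphism $\mathcal E_{\pi,\lambda}\cong\mathcal E^0\otimes\mathcal V_q$ intertwines two families of self-adjoint operators. Its unitary polar part therefore intertwines them too, and by analyticity it does so for all $s$. This proves Theorem B. ∎
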